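\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\arank}{AR}
\DeclareMathOperator{\prank}{PR}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Partition rank and analytic rank via random curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Chen and Ye that, over every finite field, the partition rank of a $d$-linear form is at most a constant $C_d$ times its analytic rank. We draw a random polynomial curve in the zero set of the associated multilinear map, count its jets using entropy, and read off a decomposition from a Taylor expansion. The argument needs no structure theorem for multilinear varieties, and it gives $C_d=4d(6d^2)^d$.
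\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and main results}
The rank of a matrix can be found either by writing the matrix as a sum of rank-one pieces or by counting the vectors in its kernel. For tensors of higher order, the two procedures lead to different invariants. Fix $d\geq2$ and a multilinear form $T\colon V_1\times\cdots\times V_d\to\F$ on finite-dimensional spaces over $\F=\F_q$. Naslund's \emph{partition rank} $\prank_\F(T)$ \cite{Naslund} is the smallest number of products
\[
 g\bigl((x_i)_{i\in I}\bigr)\,h\bigl((x_i)_{i\notin I}\bigr),
 \qquad \varnothing\ne I\subsetneq\{1,\ldots,d\},
\]
that add up to $T$. Here $g$ and $h$ are multilinear, and $I$ may vary from one product to the next. The \emph{analytic rank} of Gowers and Wolf \cite{GW} is $\arank_\F(T)=-\log_q\bias_\F(T)$, where $\bias_\F(T)$ is the mean value of $\chi\circ T$ for a nontrivial additive character $\chi$ of $\F$.

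Kazhdan and Ziegler \cite{KZ} and Lovett \cite{Lovett} showed that $\arank_\F(T)\leq\prank_\F(T)$, and Lovett asked whether the converse holds up to a factor depending only on $d$. The first converse bounds, which came from \cite{GT,KL,BhL}, were of Ackermann type. Janzer \cite{Janzer} and Mili\'cevi\'c \cite{Mil19} made them polynomial. Linear bounds followed for $d=3$ \cite{AKZ,CM22}, and for fields that are large compared with the analytic rank \cite{CM23}. Moshkovitz and Zhu \cite{MZLocal} came within a logarithmic factor over all finite fields. Chen and Ye \cite{CY} recently answered the question in full. We give a simpler proof of their theorem, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $C_d=4d(6d^2)^d$. Every $d$-linear form $T$ over a finite field $\F$ satisfies
\[
 \arank_\F(T)\leq\prank_\F(T)\leq C_d\arank_\F(T).
\]
\end{theorem}

Like Chen and Ye, we follow a strategy of Moshkovitz and Zhu \cite[\S7]{MZSchur}: it is enough to halve the analytic rank at a linear cost in partition rank. The next statement is the counterpart of \cite[Theorem~1.2]{CY}. Our contribution is its proof.

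\begin{theorem}[Halving the analytic rank]\label{thm:half}
Let $d\geq2$ and $q\geq2^{3d^2}$. If $T$ is a $d$-linear form over $\F=\F_q$ of analytic rank $r$, then some $d$-linear form $T'$ on the same spaces satisfies
\[
 \prank_\F(T-T')\leq d\,2^{d+1}r,\qquad \arank_\F(T')\leq r/2.
\]
\end{theorem}

The proof in \cite{CY} starts from Mili\'cevi\'c's structure theorem for dense multilinear varieties \cite{Mil25}. It then develops a relative form of the differential Schur complement of \cite{MZSchur}, and finally removes the equations of a variety by an induction that changes both the tensor and the equations at every stage. None of these steps is needed here. Our proof of Theorem~\ref{thm:half} uses only linear algebra, the Cauchy--Schwarz inequality, the formal inverse function theorem, and the basic rules of entropy.

\subsection{Overview of the proof}\label{subsec:overview}
Theorem~\ref{thm:main} is deduced from Theorem~\ref{thm:half} as follows. The lower bound is part of Lemma~\ref{lem:lovett}. For the upper bound, assume first that $q\geq2^{3d^2}$. Apply Theorem~\ref{thm:half} to $T$, then to $T'$, and so on. The given spaces carry finitely many forms, and only the zero form has analytic rank $0$, so the process reaches zero. The costs are bounded by a geometric series, and therefore
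\begin{equation}\label{eq:large}
 \prank_\F(T)\leq d\,2^{d+2}\arank_\F(T)\qquad(q\geq2^{3d^2}).
\end{equation}
For arbitrary $q$, apply \eqref{eq:large} over the extension of $\F$ of degree $3d^2$. By Lemma~\ref{lem:extension}, returning to $\F$ multiplies the constant by $(3d^2)^d$, which gives $C_d$.

For Theorem~\ref{thm:half}, put $k=d-1$ and consider the multilinear map $f(x_1,\ldots,x_k)=T(x_1,\ldots,x_k,\cdot)$. Its zero set $Z$ has density $q^{-r}$. The argument has two ingredients.

\smallskip\noindent
\emph{Jets give decompositions.}
Suppose that $\rho$ equations define a variety that is smooth of codimension $\rho$ at a rational point, and that $f$ vanishes on a proportion $q^{-s}$ of the $k$-jets of the variety at that point. Proposition~\ref{prop:jets} divides the Taylor expansion of $f$ by the equations. The multiples of the equations contribute partition rank at most $2^k\rho$, and the remainder contributes analytic rank at most $2^ks$.

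\smallskip\noindent
\emph{Random curves give jets.}
Start at a uniform point of $Z$. Replace its $k$ blocks, one at a time, by random polynomial vectors of rapidly increasing degree, always keeping $f$ equal to zero. Each step solves a linear system, and a choice of independent rows from these systems supplies the $\rho$ equations. Two short entropy computations in Proposition~\ref{prop:curve} show that, on average, $\rho$ is at most $2kr$ and $s$ is a very small multiple of $r$.

\smallskip
Both ingredients have antecedents. Cohen and Moshkovitz \cite{CM23} obtained decompositions by differentiating at a smooth rational point, which is the idea behind the case $s=0$ of Proposition~\ref{prop:jets}. The multilinear part of a Taylor expansion is the approximation of \cite[Definition~3.1]{MZSchur}. Comparing the jets of a variety with those of a smooth one is a familiar way to measure singularities \cite{Mustata}. With constants in place of polynomials, our resampling is the walk on $Z$ used in \cite{MZLocal} to study local rank. Polynomial solutions of multilinear systems also appear in work of Baily and Lampert \cite{BL}. Finally, the principle that a field of bounded size causes only a small proportional loss of rank comes from \cite{MZSchur}, and its use block by block, with a hierarchy of parameters, comes from \cite[\S4]{CY}. The new steps are to run the walk on curves and to bound the analytic rank of the remainder by counting jets.

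\subsection{Organization}
After the standard facts in Section~\ref{sec:notation}, the two ingredients are proved independently of each other in Sections~\ref{sec:jets} and~\ref{sec:curves}. Theorem~\ref{thm:half} is derived from them in Section~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:notation}
We write $[m]=\{1,\ldots,m\}$ and keep $k=d-1$. Choose coordinates $V_j=\F^{n_j}$, and put
\[
 X=V_1\times\cdots\times V_k,\qquad N=n_1+\cdots+n_k.
\]
The components $x_j\in V_j$ of a point $x\in X$ are its \emph{blocks}. Polynomials, power series and derivatives are formal.

\subsection{The two ranks}
Forms $T$ correspond bijectively to multilinear maps $f\colon X\to V_d^*$ through $f(x)=T(x,\cdot)$. Let $Z=\{x\in X:f(x)=0\}$. Averaging $\chi\circ T$ over $x_d$ first shows that $\bias_\F(T)=|Z|/|X|$, that is,
\begin{equation}\label{eq:zeros}
 |Z|=q^{N-\arank_\F(T)}.
\end{equation}
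In particular, the choice of $\chi$ is irrelevant, and $\arank_\F(T)\geq0$ with equality only for $T=0$.

The next two lemmas serve only for the deduction in Section~\ref{subsec:overview}.

\begin{lemma}[{\cite[Theorems~1.5 and~1.7(i)]{Lovett}}]\label{lem:lovett}
Any $d$-linear forms $S,T$ on the same spaces satisfy $\arank_\F(S+T)\leq\arank_\F(S)+\arank_\F(T)$ and $\arank_\F(T)\leq\prank_\F(T)$.
\end{lemma}

Passing to a larger field is a standard device; see \cite[\S8]{MZLocal}. A crude estimate is enough for us.

\begin{lemma}\label{lem:extension}
Let $\LL/\F$ be an extension of degree $e$, and let $T_\LL$ be the form over $\LL$ with the same coefficients as $T$. Then
\[
 \prank_\F(T)\leq e\prank_\LL(T_\LL),\qquad
 \arank_\LL(T_\LL)\leq e^{d-1}\arank_\F(T).
\]
\end{lemma}
\begin{proof}
Take an $\F$-basis $\beta_1,\ldots,\beta_e$ of $\LL$ and an $\F$-linear map $\lambda\colon\LL\to\F$ with $\lambda(1)=1$. Apply $\lambda$ to the coefficients in a shortest decomposition of $T_\LL$. A product $gh$, with $g=\sum_i\beta_ig_i$ and the $g_i$ defined over $\F$, becomes $\sum_i g_i\,\lambda(\beta_ih)$. This proves the first bound.

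For the second, write $x_j=\sum_i\beta_ix_{j,i}$ with $x_{j,i}\in V_j$. Then
\[
 \lambda\bigl(T_\LL(x_1,\ldots,x_d)\bigr)
 =\sum_{i_1,\ldots,i_d\in[e]}\lambda(\beta_{i_1}\cdots\beta_{i_d})\,
 T(x_{1,i_1},\ldots,x_{d,i_d}).
\]
View both sides as $d$-linear forms over $\F$. The left side has analytic rank $e\arank_\LL(T_\LL)$, because $\chi\circ\lambda$ is a nontrivial character of $\LL$. Each of the $e^d$ terms on the right has analytic rank $\arank_\F(T)$ or $0$. Now use Lemma~\ref{lem:lovett}.
\end{proof}

\subsection{Multilinear parts}
Let $g$ be a power series in the coordinates of $X$, with scalar or vector coefficients. For $J\subseteq[k]$, let $g_J$ be the sum of the terms of $g$ that have degree one in each block indexed by $J$ and degree zero in the other blocks. It is multilinear in $(x_j)_{j\in J}$, and $g_\varnothing$ is the constant term. Comparing monomials gives, for scalar $g$,
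\begin{equation}\label{eq:product}
 (gh)_{[k]}=\sum_{J\subseteq[k]}g_J\,h_{[k]\setminus J}.
\end{equation}
We also need the usual differencing inequality.

\begin{lemma}\label{lem:box}
If $P$ is a polynomial map on $X$ of total degree at most $k$, and $x\in X$ is uniform, then
\[
 \Prob[P_{[k]}(x)=0]\geq\Prob[P(x)=0]^{2^k}.
\]
\end{lemma}
\begin{proof}
Take independent uniform $x^0,x^1\in X$, and put $x^\omega=(x_1^{\omega_1},\ldots,x_k^{\omega_k})$ for $\omega\in\{0,1\}^k$. Let $p_j$ be the probability that $P(x^\omega)=0$ for all $\omega\in\{0,1\}^j\times\{0\}^{k-j}$. Given everything except $x_j^0$ and $x_j^1$, the conditions with $\omega_j=0$ and those with $\omega_j=1$ are independent and equally likely. So $p_j\geq p_{j-1}^2$ by Cauchy--Schwarz, and $p_k\geq p_0^{2^k}$. Moreover,
\[
 \sum_{\omega\in\{0,1\}^k}(-1)^{\omega_1+\cdots+\omega_k}P(x^\omega)=P_{[k]}(x^0-x^1).
\]
Indeed, a monomial that misses a block cancels from the sum, and a monomial of degree at most $k$ that involves every block is multilinear. Thus $P_{[k]}$ vanishes at the uniform point $x^0-x^1$ with probability at least $p_k$.
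\end{proof}

\subsection{Entropy}
All our random variables take finitely many values, and $H$ is Shannon entropy in base $q$. Besides the chain rule, we use two facts \cite[Chapter~2]{CT}.
\begin{enumerate}
\item[(H1)] If $U$ always lies in a set $S(Y)$ determined by $Y$, then $H(U\mid Y)\leq\E\log_q|S(Y)|$. Equality holds when $U$ is uniform on $S(Y)$ given $Y$.
\item[(H2)] If $Y'$ is a function of $Y$, then $H(U\mid Y')\geq H(U\mid Y)$.
\end{enumerate}

\section{From jets to decompositions}\label{sec:jets}
A \emph{jet} at $a\in X$ is an expression $a+tv_1+\cdots+t^kv_k$ with $v_1,\ldots,v_k\in X$. We regard it as a point with coordinates in $\F[t]/(t^{k+1})$, and we evaluate polynomials on it in this ring.

\begin{proposition}\label{prop:jets}
Let $f\colon X\to V_d^*$ be the map associated with $T$. Let $g_1,\ldots,g_\rho$ be polynomials on $X$ whose differentials at $a\in X$ are linearly independent. Suppose that $f,g_1,\ldots,g_\rho$ vanish simultaneously on at least $q^{k(N-\rho)-s}$ jets at $a$, where $s$ is a real number. Then some $d$-linear form $T'$ satisfies
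\[
 \prank_\F(T-T')\leq2^k\rho,\qquad \arank_\F(T')\leq2^ks.
\]
In particular, $s\geq0$.
\end{proposition}
\begin{proof}
Put $G_i(x)=g_i(a+x)$ and $G=(G_1,\ldots,G_\rho)$. The $G_i$ have no constant term, since the $g_i$ vanish on at least one jet at $a$. Choose linear forms $u=(u_1,\ldots,u_{N-\rho})$ that complete the linear parts of the $G_i$ to a basis of $X^*$. The map $(u,G)$ has no constant term and an invertible linear part. By the formal inverse function theorem, which holds over every field, there is a tuple $\Psi$ of power series without constant terms such that
\[
 x=\Psi\bigl(u(x),G(x)\bigr).
\]
Use this to expand $f(a+x)$ as a power series in $u$ and $G$, and separate the terms that contain no $G_i$. We obtain
\begin{equation}\label{eq:division}
 f(a+x)=\phi(u(x))+\sum_{i=1}^\rho G_i(x)h_i(x),
\end{equation}
where $\phi$ and the $h_i$ are power series with coefficients in $V_d^*$. Let $f'=(\phi\circ u)_{[k]}$, and let $T'$ be the corresponding form.

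The part of $f(a+x)$ that has degree one in every block is $f(x)$. Hence \eqref{eq:product} and \eqref{eq:division} give
\[
 f-f'=\sum_{i=1}^\rho\ \sum_{\varnothing\ne J\subseteq[k]}(G_i)_J\,(h_i)_{[k]\setminus J}.
\]
When evaluated on $x_d$, each term is a multilinear form in the blocks indexed by $J$ times a multilinear form in the remaining blocks and $x_d$. So $\prank_\F(T-T')\leq2^k\rho$.

To bound the analytic rank, let $a+\xi$ be one of the given jets. The coordinates of $\xi$ are nilpotent, so they can be substituted into power series. Since $G(\xi)=0$, we have $\xi=\Psi(u(\xi),0)$, and different jets therefore give different values of $u(\xi)$. By \eqref{eq:division}, $\phi$ vanishes at all these values. For independent uniform $v_1,\ldots,v_k\in X$, the vector $u(tv_1+\cdots+t^kv_k)$ is uniform on a set of size $q^{k(N-\rho)}$ that contains them. It follows that
\[
 \Prob\bigl[(\phi\circ u)(tv_1+\cdots+t^kv_k)\equiv0 \pmod{t^{k+1}}\bigr]\geq q^{-s}.
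\]
Fix $v_2,\ldots,v_k$ so that the probability over $v_1$ is still at least $q^{-s}$. Let $P(x)$ be the coefficient of $t^k$ in $(\phi\circ u)(tx+t^2v_2+\cdots+t^kv_k)$. Then $\Prob[P(x)=0]\geq q^{-s}$. Every coordinate of $x$ comes with a factor $t$. So $P$ has degree at most $k$, and its terms of degree $k$ are exactly those of $\phi\circ u$. Thus $P_{[k]}=f'$, and Lemma~\ref{lem:box} gives $\Prob[f'(x)=0]\geq q^{-2^ks}$. By \eqref{eq:zeros}, this says that $\arank_\F(T')\leq2^ks$.
\end{proof}

\section{Random curves in the zero set}\label{sec:curves}
\subsection{Polynomial solutions of a linear system}
The polynomial solutions of a constant system of rank $\rho$ in $n$ unknowns span a space of dimension $\ell(n-\rho)$ modulo $t^\ell$. The next lemma gives almost this lower bound for a system that depends on $t$, using solutions whose degree is bounded independently of $n$ and $\rho$. The convexity in its proof is classical in the theory of minimal bases \cite{Forney}.

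\begin{lemma}\label{lem:kernel}
Let $A(t)$ be a matrix over $\F[t]$ with $n$ columns and entries of degree at most $D$. Put
\[
 \bar\rho=\frac1q\sum_{c\in\F}\rk A(c),\qquad
 K_i=\{y\in\F[t]^n: Ay=0,\ \deg y<i\}.
\]
If $1\leq\ell<M$ and $M+D\leq q$, then the image of $K_M$ modulo $t^\ell$ has dimension at least
\[
 \ell\Bigl(n-\Bigl(1+\frac{D}{M-\ell}\Bigr)\bar\rho\Bigr).
\]
\end{lemma}
\begin{proof}
Put $m=M-\ell$. If $\deg y<m$, then $\deg Ay<m+D$, so $Ay=0$ as soon as $A(c)y(c)=0$ at $m+D$ points $c\in\F$. The point $c$ imposes at most $\rk A(c)$ linear conditions on $y$. Using the $m+D$ points of smallest rank, we get
\[
 \dim K_m\geq mn-(m+D)\bar\rho.
\]
Multiplication by $t$ embeds $K_i/K_{i-1}$ into $K_{i+1}/K_i$. Hence the increments of the sequence $\dim K_i$ are nondecreasing. As $K_0=0$, this implies
\[
 \dim K_M-\dim K_m\geq\frac{\ell}{m}\dim K_m.
\]
The kernel of reduction modulo $t^\ell$ on $K_M$ is $t^\ell K_m$, so the left side is the dimension of the image.
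\end{proof}

\subsection{The entropy of a random curve}\label{subsec:curve}
From now on $q\geq2^{3d^2}$ and $r=\arank_\F(T)$. Set
\[
 B=2^{2d+4},\qquad \eps=4/B=2^{-2d-2}.
\]
Then $2B^k\leq q$, $d\leq B/2$ and $(1+\eps)^k\leq2$.

Choose $b=(b_1,\ldots,b_k)$ uniformly from $Z$. For $j=1,\ldots,k$ in turn, form the polynomial matrix
\[
 A_j(t)=f\bigl(\gamma_1(t),\ldots,\gamma_{j-1}(t),\,\cdot\,,b_{j+1},\ldots,b_k\bigr),
\]
and choose $\gamma_j$ uniformly from the vector space
\[
 \{y\in\F[t]^{n_j}:A_jy=0,\ \deg y<B^j\}.
\]
This defines a random curve $\gamma=(\gamma_1,\ldots,\gamma_k)$ that satisfies the polynomial identities
\begin{equation}\label{eq:tower}
 f\bigl(\gamma_1(t),\ldots,\gamma_j(t),b_{j+1},\ldots,b_k\bigr)=0\qquad(0\leq j\leq k).
\end{equation}
Write
\[
 a=\gamma(0),\qquad \bar\gamma=\gamma\bmod t^{k+1},\qquad
 \rho_j=\rk A_j(0),\qquad \rho=\rho_1+\cdots+\rho_k.
\]
Thus $\bar\gamma$ is a jet at $a$, and the $\rho_j$ are functions of $(a,b)$.

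\begin{proposition}\label{prop:curve}
The random curve satisfies
\begin{enumerate}
\item[\textup{(a)}] $\E\rho\leq2kr$;
\item[\textup{(b)}] $H(\bar\gamma\mid a,b)\geq k(N-\E\rho)-d\eps\,\E\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r_j=\E\rho_j$ and $\gamma_{<j}=(\gamma_1,\ldots,\gamma_{j-1})$, and use the same notation for $a$ and $\bar\gamma$. For $c\in\F$, the substitution $t\mapsto t+c$ preserves degrees. It therefore maps the space of choices for $\gamma_j$ after $(b,\gamma_{<j}(t))$ bijectively onto the space of choices after $(b,\gamma_{<j}(t+c))$. By induction on $j$, the pairs $(b,\gamma(t))$ and $(b,\gamma(t+c))$ have the same distribution. Consequently $\E\rk A_j(c)=r_j$ for every $c\in\F$.

The entries of $A_j$ have degree at most $\sum_{1\leq i<j}B^i\leq2B^{j-1}$. Apply Lemma~\ref{lem:kernel} to $A_j$ with $D=2B^{j-1}$, $M=B^j$ and $\ell\leq k+1$. Here $M+D\leq2B^k\leq q$ and $D/(M-\ell)\leq2D/M=\eps$. Given $(b,\gamma_{<j})$, the vector $\gamma_j\bmod t^\ell$ is uniform on the image considered in the lemma. Taking expectations and using (H1), we find
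\begin{equation}\label{eq:step}
 H(\gamma_j\bmod t^\ell\mid b,\gamma_{<j})\geq\ell\bigl(n_j-(1+\eps)r_j\bigr)
 \qquad(1\leq\ell\leq k+1).
\end{equation}
Part (a) comes from the case $\ell=1$, and part (b) from the case $\ell=k+1$.

(a) For $0\leq j\leq k$, let
\[
 z_j=(a_1,\ldots,a_j,b_{j+1},\ldots,b_k),\qquad \delta_j=N-H(z_j).
\]
Then $z_j\in Z$ by \eqref{eq:tower}, and $\delta_0=r$ by \eqref{eq:zeros}. Fix $j\geq1$ and put $w=(a_1,\ldots,a_{j-1},b_{j+1},\ldots,b_k)$. This variable determines $A_j(0)$, and $A_j(0)b_j=f(z_{j-1})=0$. So (H1) gives
\[
 H(z_{j-1})=H(w)+H(b_j\mid w)\leq H(w)+n_j-r_j.
\]
Also, $w$ is a function of $(b,\gamma_{<j})$, so (H2) and \eqref{eq:step} give
\[
 H(z_j)=H(w)+H(a_j\mid w)\geq H(w)+n_j-(1+\eps)r_j.
\]
Since $H(w)\leq N-n_j$, the first inequality shows that $r_j\leq\delta_{j-1}$. Subtracting the second from the first then yields
\[
 \delta_j\leq\delta_{j-1}+\eps r_j\leq(1+\eps)\delta_{j-1}.
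\]
Hence $r_j\leq(1+\eps)^{j-1}r\leq2r$ for every $j\in[k]$, and (a) follows.

(b) We have $a_j\in\ker A_j(0)$, and this kernel is determined by $(b,a_{<j})$. By the chain rule and (H1),
\[
 H(a\mid b)=\sum_{j=1}^kH(a_j\mid b,a_{<j})\leq N-\E\rho.
\]
By the chain rule, (H2) and \eqref{eq:step},
\[
 H(\bar\gamma\mid b)=\sum_{j=1}^kH(\bar\gamma_j\mid b,\bar\gamma_{<j})
 \geq(k+1)\bigl(N-(1+\eps)\E\rho\bigr).
\]
The jet $\bar\gamma$ determines $a$, so $H(\bar\gamma\mid a,b)=H(\bar\gamma\mid b)-H(a\mid b)$. As $k+1=d$, this proves (b).
\end{proof}

\section{Putting the pieces together}\label{sec:main}
It remains to apply Proposition~\ref{prop:jets} to the jets of the random curve.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Run the construction of Section~\ref{subsec:curve}, and condition on a value of $(a,b)$ that has positive probability. Let $\mathcal J$ be the set of values that $\bar\gamma$ can then take, and define $s=s(a,b)$ by
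\[
 |\mathcal J|=q^{k(N-\rho)-s}.
\]
For $j\in[k]$, consider the polynomial map
\[
 F_j(x)=f(x_1,\ldots,x_j,b_{j+1},\ldots,b_k).
\]
By \eqref{eq:tower}, every $F_j$ vanishes on $\mathcal J$, and this includes $F_k=f$. The derivative of $F_j$ at $a$ with respect to $x_j$ is $A_j(0)$. Select $\rho_j$ coordinates of $F_j$ that correspond to linearly independent rows of $A_j(0)$. Doing so for every $j$ gives $\rho$ polynomials. Their Jacobian matrix at $a$ is block triangular, because $F_j$ does not involve $x_{j+1},\ldots,x_k$, and its diagonal blocks have independent rows. So their differentials at $a$ are independent. Proposition~\ref{prop:jets} shows that $s\geq0$ and provides a form $T'$, depending on $(a,b)$, with
\begin{equation}\label{eq:final}
 \prank_\F(T-T')\leq2^k\rho,\qquad\arank_\F(T')\leq2^ks.
\end{equation}

Now average over $(a,b)$. By (H1),
\[
 H(\bar\gamma\mid a,b)\leq\E\log_q|\mathcal J|=k(N-\E\rho)-\E s.
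\]
Comparing this with Proposition~\ref{prop:curve}(b) gives $\E s\leq d\eps\,\E\rho$. By Proposition~\ref{prop:curve}(a), the mean of $\rho+s/(d\eps)$ is then at most $4kr$. Both terms are nonnegative, so some value of $(a,b)$ has $\rho\leq4kr$ and $s\leq4kd\eps r$. For this value, \eqref{eq:final} becomes
\[
 \prank_\F(T-T')\leq k\,2^{d+1}r\leq d\,2^{d+1}r,\qquad
 \arank_\F(T')\leq\frac{d(d-1)}{2^{d+1}}\,r\leq\frac r2.\qedhere
\]
\end{proof}

\subsection*{Declaration of AI use}
The proof and the text of this paper were produced by an AI model.

\end{document}
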